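\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\SH}{{\rm (SH)}}
\newcommand{\W}[1]{{\rm (W.#1)}}
\newcommand{\copair}[2]{\bigl(\begin{smallmatrix}#1\\#2\end{smallmatrix}\bigr)}

\title[Crossed squares via quotients]{Internal crossed squares and the non-abelian tensor product via quotients of double groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semi-abelian category, crossed square, double groupoid, commutator, non-abelian tensor product}
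\subjclass[2020]{18D40, 18E13, 20J15}

\begin{document}

\begin{abstract}
We give short proofs, under weaker hypotheses, of the two theorems of di Micco and Van der Linden on the \emph{non-abelian tensor product} in a semi-abelian category. The same method shows that every \emph{weak crossed square} is an internal crossed square, which answers their question.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to show that the theorems of di Micco and Van der Linden~\cite{dMVdL} on the non-abelian tensor product come down to elementary facts about quotients of internal double groupoids.

A \emph{crossed module} is what remains of an internal groupoid in the category of groups after passing to the kernel of its domain map. Doing this in both directions of a double groupoid leaves a commutative square
\begin{equation}\label{Square}
\vcenter{\xymatrix{P \ar[r]^-{p_M} \ar[d]_-{p_N} & M \ar[d]^-{\mu}\\ N \ar[r]_-{\nu} & L}}
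\end{equation}
with actions of $L$ and a pairing $M\times N\to P$, called a \emph{crossed square}~\cite{Lod82}. Brown and Loday showed that their tensor product $M\otimes N$ is the top left corner of the initial crossed square over $\mu$ and~$\nu$~\cite[Proposition~2.15]{BL87}. Using Janelidze's internal crossed modules~\cite{Jan03}, di Micco and Van der Linden turn this into a definition. It applies in any semi-abelian category that satisfies the \emph{Smith is Huq} condition \SH: there $M\otimes N$ is the corner of an initial double groupoid~$Q$. They prove two theorems about it.

The first, \cite[Theorem~7.4]{dMVdL}, extends MacHenry's description~\cite{Mac60} of the tensor product of abelian groups. It says that for abelian objects acting trivially, $M\otimes N$ is the cosmash product in the category of $2$-nilpotent objects. It assumes \emph{algebraic coherence}~\cite{CGVdL15}, which implies \SH, and it is still quoted with this hypothesis in~\cite{DHVdL}. Its proof combines the Three Subobjects Lemma with several chains of commutator calculations. We expand two commutators, once each, and need only \SH\ (Theorem~\ref{Thm Abelian}).

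The second, \cite[Theorem~8.10]{dMVdL}, concerns \emph{weak crossed squares}, in which the pairing is replaced by a morphism $h\colon M\otimes N\to P$. It says that a weak crossed square comes from a double groupoid if $h$ is a regular epimorphism whose kernel $K_h$ is normal in~$Q$. The proof forms $Q/K_h$, maps $P\rtimes M$ and $P\rtimes N$ into it by means of their coequaliser presentations, and then shows that these maps are kernels. We use the same quotient, but need none of those constructions (Theorem~\ref{Thm Epi}). The argument runs as follows.
\begin{enumerate}
\item Conjugation by $Q$ on its corner factors through $L$. Hence $K_h$ is always normal in~$Q$, and the normality hypothesis can be dropped.
\item The structure maps of $Q$ vanish on $K_h$, so $Q/K_h$ is a double groupoid with corner $P$.
\item An epimorphism determines the structure on its codomain, so this double groupoid gives back the square we started with.
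\end{enumerate}
Whether \emph{every} weak crossed square is a crossed square is left open in~\cite[8.8]{dMVdL}. We show that it is (Theorem~\ref{Thm General}), by enlarging $Q$ before taking the quotient.

Section~\ref{Sec Actions} lists the standard facts we use, and Section~\ref{Sec Groupoids} contains three short lemmas on groupoids. Section~\ref{Sec Tensor} constructs the tensor product, so that no result of~\cite{dMVdL} has to be assumed. The two theorems are proved in Sections~\ref{Sec Abelian} and~\ref{Sec Weak}. Section~\ref{Sec General}, on which they do not depend, answers the open question.

\section{Actions and commutators}\label{Sec Actions}

Throughout, $\A$ is a semi-abelian category~\cite{BB04} that satisfies \SH. We write $K_f$ for the kernel of~$f$. A split extension is the join of its kernel and its section.

\subsection{Actions}
The object $B\flat A$ is the kernel of $\copair{1}{0}\colon B+A\to B$. For a subobject $a\colon A\to X$, the \emph{conjugation} $\chi\colon X\flat A\to X$ is the restriction of~$\copair{1}{a}$; it is natural in~$a$. The subobject is normal if and only if $\chi$ factors through it, and the functor $B\flat(-)$ preserves regular epimorphisms~\cite{MM10a}. Internal actions $B\flat A\to A$ are equivalent to split extensions $A\rtimes B$, in which the action becomes conjugation by~$B$~\cite{BJ98}.

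\subsection{Commutators}
The \emph{cosmash product} $K_1\diamond\dots\diamond K_n$ is the kernel of the canonical morphism $\coprod_i K_i\to\prod_i\coprod_{j\neq i}K_j$. When the $K_i$ are subobjects of~$X$, its image in $X$ is the \emph{Higgins commutator} $[K_1,\dots,K_n]$. An object $X$ is abelian precisely when $[X,X]=0$.

\begin{proposition}[\cite{HVdL13}; see also {\cite[Section~1]{SVdL20}}]\label{Commutators}
Higgins commutators are symmetric, monotone, preserved by direct images, and zero when an entry is zero. Moreover, for subobjects of $X$:
\begin{enumerate}
\item $[[K_1,K_2],K_3]\leq[K_1,K_2,K_3]$;
\item $[K,K,K_3,\dots,K_n]\leq[K,K_3,\dots,K_n]$ for $n\geq3$;
\item $[\dots,A\vee B]=[\dots,A]\vee[\dots,B]\vee[\dots,A,B]$;
\item if $A$ and $B$ are normal and $[A,B]=0$, then $[A,B,X]=0$.
\end{enumerate}
\end{proposition}

Item (4) is a form of \SH. By monotonicity and (2),
\begin{equation}\label{Long}
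[K_1,K_2,\dots,K_n]\leq[K_1,K_2,X]\qquad\text{for $n\geq3$.}
\end{equation}
To \emph{expand} a commutator whose entries all equal $A\vee B$ is to apply (3) to each entry. The result is a join of commutators, each at least as long as the original one, with entries in $\{A,B\}$.

\section{Groupoids and double groupoids}\label{Sec Groupoids}

In a reflexive graph $d,c\colon X\rightrightarrows L$ we regard $L$ as a subobject of $X$, so that $d$ and $c$ may also be viewed as endomorphisms of~$X$. Let $k\colon K_d\to X$ be the inclusion. Under \SH\ the following conditions are equivalent~\cite{MM10b,MFVdL12,HVdL13}:
\begin{enumerate}
\item[(i)] the graph is an internal groupoid, necessarily in a unique way;
\item[(ii)] $[K_d,K_c]=0$;
\item[(iii)] the \emph{Peiffer condition}: $\copair{k}{k}$ and $\copair{ck}{k}$ agree on $K_d\flat K_d$.
\end{enumerate}
Every morphism of reflexive graphs between groupoids is a functor. Sending $X$ to $ck\colon K_d\to L$, with $L$ acting by conjugation, is an equivalence between groupoids and \emph{crossed modules}~\cite{Jan03}. Under \SH, the latter are the morphisms $\mu\colon M\to L$ with an action $\xi$ such that $\mu\xi=\chi(1\flat\mu)$ and $\xi(\mu\flat1)=\chi$.

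We write $y\cdot x$ for the composite of arrows $x$, $y$ with $c(x)=d(y)$. Composition and inversion are morphisms of $\A$, so formulae built from them define morphisms of~$\A$. The elements of $L$, and $0$ in particular, are identity arrows. The next lemma is known~\cite[Section~5]{HVdL13}; here is a direct proof.

\begin{lemma}\label{Lemma Conjugation}
If $X$ is a groupoid and $A\leq K_d$, then $\chi=\chi(c\flat1)$ on $X\flat A$.
\end{lemma}
\begin{proof}
Let $a\colon A\to X$ be the inclusion. The morphisms $u=\copair{1}{0}$ and $v=\copair{c}{a}\colon X+A\to X$ satisfy $cu=dv$. Checking on each summand gives $v\cdot u=\copair{1}{a}$. On $X\flat A$ we have $u=0$, so there $\copair{1}{a}=v$.
\end{proof}

\subsection{Double groupoids}
Fix crossed modules $\mu\colon M\to L$ and $\nu\colon N\to L$, with groupoids $X=M\rtimes L$ and $Y=N\rtimes L$. A \emph{double reflexive graph over $(X,Y)$} is a diagram
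\[
\xymatrix@=3em{
Q \ar@<1ex>[r]^-{d_1} \ar@<-1ex>[r]_-{c_1} \ar@<1ex>[d]^-{d_2} \ar@<-1ex>[d]_-{c_2} & X \ar[l] \ar@<1ex>[d]^-{d} \ar@<-1ex>[d]_-{c}\\
Y \ar[u] \ar@<1ex>[r]^-{d} \ar@<-1ex>[r]_-{c} & L \ar[l] \ar[u]}
\]
of four reflexive graphs whose sections commute, such that
\begin{equation}\label{Double}
f_1|_Y=f,\qquad f_2|_X=f,\qquad fg_1=gf_2\qquad\text{for $f$, $g\in\{d,c\}$.}
\end{equation}
As in Loday's $\mathit{cat}^2$-groups~\cite{Lod82}, the four \emph{structure maps} $d_i$, $c_i$ may be viewed as endomorphisms of~$Q$. We put $c_0=cc_1=cc_2\colon Q\to L$. The graph is a \emph{double groupoid} when $[K_{d_i},K_{c_i}]=0$ for $i=1$, $2$.

The \emph{corner} of $Q$ is the normal subobject $T=K_{d_1}\wedge K_{d_2}$. By~\eqref{Double}, $c_1$ and $c_2$ restrict to morphisms $T\to M$ and $T\to N$. The resulting square of shape~\eqref{Square}, with $L$ acting by conjugation, is the \emph{normalisation} of~$Q$. \emph{Internal crossed squares} are defined as crossed modules in the category of crossed modules. By Janelidze's equivalence they correspond to double groupoids, the underlying square being the normalisation.

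\begin{lemma}\label{Lemma Corner}
A double groupoid $Q$ acts on its corner $T$ through $c_0$, that is, $\chi=\chi(c_0\flat1)$ on $Q\flat T$. Hence every subobject of $T$ which is stable under the action of $L$ is normal in~$Q$, and $c_0|_T\colon T\to L$ is a crossed module.
\end{lemma}
\begin{proof}
Lemma~\ref{Lemma Conjugation}, used once in each direction, gives $\chi=\chi(c_2\flat1)(c_1\flat1)=\chi(c_0\flat1)$. So a subobject stable under $L$ is stable under $Q$, which makes it normal. The restriction of this equation to $T\flat T$ is the second crossed module axiom. The first holds because $c_0$ is the identity on~$L$.
\end{proof}

\begin{lemma}\label{Lemma Quotient}
Let $Q$ be a double reflexive graph over $(X,Y)$ with corner $T$, and let $K$ be a normal subobject of $Q$ on which the structure maps vanish. Then $Q/K$ is a double reflexive graph over $(X,Y)$ with corner $T/K$. It is a double groupoid if and only if $K$ contains both commutators $[K_{d_i},K_{c_i}]$.
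\end{lemma}
\begin{proof}
The structure maps factor through the quotient map, and~\eqref{Double} persists because that map is an epimorphism. The old kernels and the old corner are the inverse images of the new ones, so the new ones are the direct images of the old. Direct images preserve commutators.
\end{proof}

\section{The non-abelian tensor product}\label{Sec Tensor}

\begin{construction}[{\cite[6.5]{dMVdL}}]
Let $S$ be the pushout $X+_LY$. For $f\in\{d,c\}$, define $f_1\colon S\to X$ to be the identity on $X$ and $f$ on~$Y$, and define $f_2$ symmetrically. The equations~\eqref{Double} hold on $X$ and on $Y$, hence on~$S$.

The commutator $[K_{d_1},K_{c_1}]$ is killed by $d_1$ and $c_1$. It is also killed by $d_2$ and $c_2$, which map it into the commutator $[K_d,K_c]=0$ of~$Y$. By symmetry, all four structure maps vanish on the normal closure $J$ of $[K_{d_1},K_{c_1}]\vee[K_{d_2},K_{c_2}]$. By Lemma~\ref{Lemma Quotient},
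\[
Q_{M\otimes N}=S/J
\]
is a double groupoid over $(X,Y)$. Its corner is the \emph{non-abelian tensor product} $M\otimes N$, an $L$-crossed module by Lemma~\ref{Lemma Corner}. The restrictions of $c_1$ and $c_2$ to it are written $\pi_M$ and~$\pi_N$.
\end{construction}

\begin{proposition}\label{Universal}
If $Q'$ is a double groupoid over $(X',Y')$, then functors $X\to X'$ and $Y\to Y'$ that agree on $L$ extend uniquely to a morphism of double groupoids $Q_{M\otimes N}\to Q'$.
\end{proposition}
\begin{proof}
The induced morphism $S\to Q'$ commutes with the structure maps, since it does so on $X$ and~$Y$. It therefore maps $[K_{d_i},K_{c_i}]$ into the corresponding commutator of $Q'$, which is zero.
\end{proof}

Restricting to corners, we see that $\otimes$ is functorial. We also see that each double groupoid over $(X,Y)$ has a \emph{canonical morphism} from $M\otimes N$ to its corner.

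\section{Abelian objects with trivial actions}\label{Sec Abelian}

The objects $A$ with $[A,A,A]=0$ form a Birkhoff subcategory $\Nil_2(\A)$ of $\A$, with reflector $A\mapsto A/[A,A,A]$; see~\cite{DHVdL}. Its cosmash product is written~$\diamond_2$. As in~\cite{dMVdL}, the tensor product of abelian objects $M$ and $N$ acting trivially on each other is that of the crossed modules $M\to0$ and $N\to0$.

\begin{theorem}\label{Thm Abelian}
In a semi-abelian category with \SH, let $M$ and $N$ be abelian objects acting trivially on each other. Then $M\otimes N\cong M\diamond_2N$.
\end{theorem}
\begin{proof}
Here $S=M+N$, with $d_1=c_1=\copair{1}{0}$ and $d_2=c_2=\copair{0}{1}$. By definition, $M\otimes N$ and $M\diamond_2N$ are the kernels of the induced morphisms from $S/J$ and from $S/[S,S,S]$ to $M\times N$. So it suffices to show that $J=[S,S,S]$.

In $Q=S/J$, the kernels $A$ of $d_1$ and $B$ of $d_2$ satisfy $[A,A]=0=[B,B]$. They contain $N$ and $M$ respectively, so $Q=A\vee B$. Expand $[Q,Q,Q]$. Each term has at least three entries from $\{A,B\}$, so two of them are equal. By~\eqref{Long} the term lies in $[A,A,Q]$ or in $[B,B,Q]$, and these vanish by \SH. Hence $[S,S,S]\leq J$.

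In $S$, the kernel $K_{d_1}$ is a split extension of $N$ by $C=M\diamond N=[M,N]$, so $K_{d_1}=N\vee C$. Expand $[K_{d_1},K_{d_1}]$. The term $[N,N]$ is zero. The other binary terms have $C$ as an entry, so they lie in $[[S,S],S]\leq[S,S,S]$. The longer terms lie in $[S,S,S]$ by~\eqref{Long}. The same holds for $d_2$, and $[S,S,S]$ is normal. Hence $J\leq[S,S,S]$.
\end{proof}

\section{Weak crossed squares}\label{Sec Weak}

\begin{definition}[{\cite[8.1]{dMVdL}}]
A \emph{weak crossed square} is a commutative square~\eqref{Square}, with actions of $L$ on $M$, $N$, $P$ and a morphism $h\colon M\otimes N\to P$, such that:
\begin{enumerate}
\item[\W1] $\mu$, $\nu$ and $\mu p_M=\nu p_N$ are crossed modules, and $p_M$, $p_N$ are equivariant;
\item[\W2] $p_Mh=\pi_M$ and $p_Nh=\pi_N$;
\item[\W3] $h(p_M\otimes1_N)=\pi_P$ on $P\otimes N$, and $h(1_M\otimes p_N)=\pi_P$ on $M\otimes P$;
\item[\W4] $h$ is equivariant.
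\end{enumerate}
It \emph{is an internal crossed square} when some double groupoid over $(X,Y)$ has the given square and actions as its normalisation, and $h$ as its canonical morphism.
\end{definition}

\begin{theorem}\label{Thm Epi}
In a semi-abelian category with \SH, a weak crossed square in which $h$ is a regular epimorphism is an internal crossed square.
\end{theorem}
\begin{proof}
Write $Q=Q_{M\otimes N}$. By \W4, the kernel $K_h\leq M\otimes N$ is stable under $L$, so it is normal in $Q$ by Lemma~\ref{Lemma Corner}. The maps $d_1$, $d_2$ vanish on it because it lies in the corner, and $c_1$, $c_2$ vanish on it by \W2. By Lemma~\ref{Lemma Quotient}, $Q/K_h$ is a double groupoid over $(X,Y)$ with corner $(M\otimes N)/K_h=P$. Its canonical morphism is the restriction of the quotient map, which is~$h$.

The normalisation of $Q/K_h$ equips $P$ with morphisms to $M$ and $N$ and with an action of~$L$. These satisfy \W2 and \W4, because $Q\to Q/K_h$ is a morphism of double groupoids over $(X,Y)$. Since $h$ and $1_L\flat h$ are epimorphisms, they coincide with the given ones.
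\end{proof}

\section{Every weak crossed square is a crossed square}\label{Sec General}

For arbitrary $h$, we enlarge $Q_{M\otimes N}$ until its corner maps onto $P$, and then divide as before. The object so obtained is a push forward along $h$, a construction known for groups (see~\cite[Section~7]{Noohi}) and developed in semi-abelian categories by Cigoli, Mantovani and Metere~\cite{CMM14}. We use no results from those papers. Our task is to make this object a double groupoid, and that is where \W3 enters.

\begin{theorem}\label{Thm General}
In a semi-abelian category with \SH, every weak crossed square is an internal crossed square.
\end{theorem}
\begin{proof}
Write $Q=Q_{M\otimes N}$ and $T=M\otimes N$, and let $G=P\rtimes L$ be the groupoid of the crossed module $P\to L$. By \W1, $p_M$ and $p_N$ extend to functors $\alpha\colon G\to X$ and $\beta\colon G\to Y$ which are the identity on~$L$.

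\emph{Step 1: a double reflexive graph.} This step does not use \W3. Form the pullback
\[
E=\{(q,g)\in Q\times G\mid c_0(q)=c(g)\},
\]
embed $Q$ in it by $q\mapsto(q,c_0(q))$, and extend the structure maps of $Q$ by
\[
d_i(q,g)=d_i(q),\qquad c_1(q,g)=\alpha(g)^{-1}\cdot c_1(q),\qquad c_2(q,g)=\beta(g)^{-1}\cdot c_2(q).
\]
Both $cc_1$ and $cc_2$ send $(q,g)$ to $d(g)$, and the other equations in~\eqref{Double} are inherited from~$Q$. So $E$ is a double reflexive graph over $(X,Y)$. Its corner $T_E$ consists of the pairs $(t,g)\in E$ with $t\in T$. By \W2 we have $ch=\mu\pi_M=c_0|_T$, so we may define
\[
\bar h\colon T_E\to P\colon(t,g)\mapsto g^{-1}\cdot h(t).
\]
This morphism extends $h$ and is split by $p\mapsto(0,p^{-1})$. By \W2 it satisfies $p_M\bar h=c_1$ and $p_N\bar h=c_2$ on~$T_E$. It is also equivariant. Indeed, \W4 provides $h\rtimes1\colon T\rtimes L\to G$, with $c(h\rtimes1)=c_0$ on $T\rtimes L\leq Q$. The same formula then extends $\bar h$ to a morphism $\{(t,g)\in E\mid t\in T\rtimes L\}\to G$ which is the identity on~$L$.

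The kernel of $\bar h$ is the graph $\langle1,h\rangle\colon T\to E$ of $h$, and we claim that it is normal in~$E$. Let $\varepsilon\colon E\to L$ send $(q,g)$ to $c_0(q)=c(g)$, and let $\xi_T$, $\xi_P$ be the actions of~$L$. By Lemmas~\ref{Lemma Corner} and~\ref{Lemma Conjugation}, the conjugation $E\flat T\to E\leq Q\times G$ of this subobject has components
\[
\xi_T(\varepsilon\flat1)\qquad\text{and}\qquad\xi_P(\varepsilon\flat h)=h\,\xi_T(\varepsilon\flat1).
\]
So it factors through $\langle1,h\rangle$, which proves the claim.

As in the proof of Theorem~\ref{Thm Epi}, with $\bar h$ in place of $h$, the quotient $R=E/K_{\bar h}$ is a double reflexive graph over $(X,Y)$ whose normalisation is the given square. The morphism $Q\to E\to R$ restricts to $h$ on corners. It remains to show that $R$ is a groupoid in both directions. By symmetry we need only treat $d_1$, $c_1$.

\emph{Step 2: replacing $M$ by $P$.} Replace $M$, $p_M$ and $h$ by $P$, $1_P$ and $\pi_P\colon P\otimes N\to P$. Conditions \W1 and \W4 still hold. So does \W2, because \W3 gives
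\[
p_N\pi_P=p_Nh(p_M\otimes1)=\pi_N(p_M\otimes1)=\pi_N.
\]
Step 1 yields double reflexive graphs $E'$ and $R'$ over $(G,Y)$, and $c_1$ is the identity on the corner $P$ of~$R'$. In $R'$, the commutator $[K_{d_1},K_{c_1}]$ is killed by $d_1$, and also by $d_2$ since $Y$ is a groupoid. So it lies in the corner. It is killed by $c_1$ as well, hence it is zero. Thus $(R',d_1,c_1)$ satisfies the Peiffer condition.

\emph{Step 3: comparison.} Let $\phi\colon Q_{P\otimes N}\to Q$ be the extension of $\alpha$ and $1_Y$ given by Proposition~\ref{Universal}. It restricts to $p_M\otimes1$ on corners. Since $\alpha$ is a functor, $(q,g)\mapsto(\phi(q),g)$ is a morphism of double reflexive graphs $E'\to E$. By \W3 it commutes with the two morphisms $\bar h$ to~$P$. It therefore induces a morphism $F\colon R'\to R$ which is the identity on $Y$ and on the corner~$P$.

In both $R'$ and $R$, the map $d_2$ makes $K_{d_1}$ a split extension of $N$ by~$P$. By the Split Short Five Lemma, $F$ restricts to an isomorphism between these kernels. Composing the Peiffer condition of $(R',d_1,c_1)$ with $F$ now gives the Peiffer condition of $(R,d_1,c_1)$, which is therefore a groupoid.
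\end{proof}

\end{document}
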